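# Prediction of the CP Violation Phase from Democratic SU(5) Mass Matrices with a Single Phase

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct quark-lepton mass matrices with broken S$_3$ symmetry in supersymmetric SU(5) with **5** and **45** Higgs particles. All Yukawa couplings are real, and the only phase is that between the vacuum values of **45** and **5**. The matrices contain 8 parameters, two fewer than those of Fukugita, Tanimoto and Yanagida. Six are fixed by the up quark and charged lepton masses, and the other two by $m_s/m_d$ and the Cabibbo angle. With the two usual supersymmetric threshold corrections fixed by $m_s$ and $m_b$, we predict $|V_{cb}|$, $|V_{ub}|$ and the CP violation phase, all in agreement with present data. We find $\gamma=67.2^\circ\pm0.7^\circ$ for $\tan\beta=10$ and $66.2^\circ\pm0.7^\circ$ for $\tan\beta=30$, without assuming a value for any phase.

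---

Grand unification relates down quarks to charged leptons. In SU(5) a **45**-plet Higgs leads to the Georgi-Jarlskog relation [1],

$$m_d=3m_e,\qquad m_s=\tfrac13 m_\mu,\qquad m_b=m_\tau . \tag{1}$$

The gauge group does not determine quark mixing or CP violation, however. For these one must postulate a form of the mass matrices, such as texture zeros [2] or a weakly broken permutation symmetry [3].

Fukugita, Tanimoto and Yanagida [4,5] combined S$_3$ permutation symmetry with SU(5). Their matrices contain 10 parameters, four of which are phases. Using six masses, $m_d$, $|V_{us}|$ and $|V_{cb}|$, they predicted $\gamma=76^\circ$–$114^\circ$ for the angle of the unitarity triangle. Experiment has since settled below this range. The average of direct measurements is $(66.4^{+2.7}_{-2.8})^\circ$ [6], the latest LHCb combination is $(63.2^{+2.3}_{-2.2})^\circ$ [7], and the global fit adopted in [8] gives $(65.2\pm1.3)^\circ$.

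Other economical schemes have met similar difficulties. Those that give $|V_{ub}/V_{cb}|\simeq\sqrt{m_u/m_c}$ [9] fail by a factor of two, which can be cured by a (1,3) element in the down quark matrix [10,11]. The unified model closest to ours is that of de Medeiros Varzielas, Ross and Talbert [12]. At lowest order it has 8 parameters for charged fermions, including two overall scales and two phases, but it needs a further complex coupling to reproduce both $|V_{ub}|$ and $|V_{td}|$. Another line of work assigns a special value, such as $\pi/2$, to the phase [13–16]; in [14] the imaginary coupling is the Georgi-Jarlskog one. The nine-link textures of [16] give very sharp angles in this way, but the leading value of the predicted angle is postulated, and 8 or 9 parameters remain for the quarks alone.

In this paper we give matrices within the framework of [4,5] that describe all charged fermions with 8 parameters. They contain one phase, which is calculated from CP conserving quantities. We know of no published unified model with so few parameters that reproduces these observables at their present accuracy. The matrices are solved in closed form, and our numbers follow by direct substitution, without a computer fit.

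We take the superpotential

$$W=Y(5)_{ij}{\bf 10}_i{\bf 10}_j{\bf 5}_H+Y(45)_{ij}{\bf 10}_i{\bf 10}_j{\bf 45}_H+Y(5^*)_{ij}{\bf 10}_i{\bf 5}^*_j{\bf 5}^*_H+Y(45^*)_{ij}{\bf 10}_i{\bf 5}^*_j{\bf 45}^*_H , \tag{2}$$

where $Y(5)$ is symmetric and $Y(45)$ antisymmetric. We assume that all couplings are real, and that CP is broken by superheavy vacuum values which reach the fermions only through the mixing of the Higgs doublets. The doublet mass term is

$$(\bar H_5,\ \bar H_{45})\begin{bmatrix}M_1&\lambda\Sigma\\ \lambda'\Sigma&M_2\end{bmatrix}\begin{pmatrix}H_5\\H_{45}\end{pmatrix}. \tag{3}$$

Here $\lambda$ and $\lambda'$ are real, while $M_1$, $M_2$ and the vacuum value $\Sigma$ of the **24**-plet may be complex. The determinant is tuned to zero as usual, and the light doublets are the right and left null vectors. Hence

$$\frac{\langle H_{45}\rangle}{\langle H_5\rangle}=-\frac{M_1}{\lambda\Sigma},\qquad \frac{\langle \bar H_{45}\rangle}{\langle \bar H_5\rangle}=-\frac{M_1}{\lambda'\Sigma}. \tag{4}$$

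The two ratios differ by a real factor. The same phase, which we call $\psi$, therefore multiplies the **45** term in the up and down sectors.

Let $J$ be the democratic matrix, all of whose elements are 1. Our postulate is

$$M_D=\frac{K_D}{3}\left(J+\delta_De^{i\psi}\begin{bmatrix}1&1&0\\1&1&0\\0&0&0\end{bmatrix}+\begin{bmatrix}\epsilon_D&0&\epsilon_D'\\0&-\epsilon_D&-\epsilon_D'\\ \epsilon_D'&-\epsilon_D'&0\end{bmatrix}\right), \tag{5}$$

$$M_U=\frac{K_U}{3}\left(J+\delta_U\begin{bmatrix}1&1&0\\1&1&0\\0&0&-1\end{bmatrix}+\epsilon_Ue^{i\psi}\begin{bmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{bmatrix}\right). \tag{6}$$

All eight parameters are real, and rows refer to the quark doublets. The terms with $e^{i\psi}$ come from the **45**-plets and the others from the **5**-plets. The charged lepton matrix is thus (5) with $\delta_D\to-3\delta_D$.

As in [5], the main term respects S$_3^{\bf 10}\times$S$_3^{\bf 5}$, the $\delta$ terms break it to S$_2^{\bf 10}\times$S$_2^{\bf 5}$, and the smaller $\epsilon$ terms break the remainder. The last matrix in (5) is the most general real symmetric matrix that is odd under the exchange of the first two families. In (6) the roles of **5** and **45** are opposite to those in [5].

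We go to the hierarchical basis by $\bar M=F^TMF$, where the columns of $F$ are $(1,-1,0)/\sqrt2$, $(1,1,-2)/\sqrt6$ and $(1,1,1)/\sqrt3$. Without approximation,

$$\bar M_D=K_D\begin{bmatrix}0&a&\kappa a\\a&x&\sqrt2x\\ \kappa a&\sqrt2x&1+2x\end{bmatrix},\qquad \bar M_U=K_U\Big(1+\frac{\delta_U}{3}\Big)\begin{bmatrix}0&re^{i\psi}&0\\-re^{i\psi}&0&q\\0&q&1\end{bmatrix}, \tag{7}$$

where

$$x=\frac29\delta_De^{i\psi},\quad a=\frac{\epsilon_D-2\epsilon_D'}{3\sqrt3},\quad \kappa=\sqrt2\,\frac{\epsilon_D+\epsilon_D'}{\epsilon_D-2\epsilon_D'},\quad q=\frac{\sqrt2\,\delta_U}{3+\delta_U},\quad r=\frac{\sqrt3\,\epsilon_U}{3+\delta_U}. \tag{8}$$

From now on masses are measured in units of the prefactors in (7).

Put $\omega=\sqrt2-\kappa$. The cofactors of the down quark matrix are

$$C_{11}=x,\quad C_{12}=-a(1+\sqrt2\omega x),\quad C_{13}=a\omega x,\quad C_{22}=-\kappa^2a^2,\quad C_{23}=\kappa a^2,\quad C_{33}=-a^2 .$$

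The sum of the squared moduli of the elements, the same sum for the cofactors, and the determinant give

$$\begin{aligned}
m_d^2+m_s^2+m_b^2&=T(x)\equiv1+4\,{\rm Re}\,x+9|x|^2+2a^2(1+\kappa^2),\\
m_d^2m_s^2+m_d^2m_b^2+m_s^2m_b^2&=S(x)\equiv|x|^2(1+2a^2\omega^2)+2a^2|1+\sqrt2\omega x|^2+a^4(1+\kappa^2)^2,\\
m_dm_sm_b&=D(x)\equiv a^2|1+\omega^2x| .
\end{aligned}\tag{9}$$

The charged leptons obey the same equations with $x\to-3x$. For given $\psi$ and $\kappa$, the two lepton mass ratios fix $S/T^2$ and $D/T^{3/2}$ at $-3x$, and thereby $|x|$ and $a$. The down quark masses then follow from (9).

The left-handed down quarks are the eigenvectors of $H=\bar M_D^*\bar M_D^T$, where

$$\begin{gathered}H_{11}=a^2(1+\kappa^2),\qquad H_{12}=a(1+\sqrt2\kappa)x,\qquad H_{13}=\kappa a+\sqrt2H_{12},\\ H_{22}=a^2+3|x|^2,\qquad H_{23}=\kappa a^2+\sqrt2\,(x^*+3|x|^2).\end{gathered} \tag{10}$$

We write ${\bf b}=(b_1,b_2,1)$. The first two rows of $(H-m_b^2){\bf b}=0$ give

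$$b_1=\frac{(m_b^2-H_{22})H_{13}+H_{12}H_{23}}{\Delta},\qquad b_2=\frac{(m_b^2-H_{11})H_{23}+H_{12}^*H_{13}}{\Delta}, \tag{11}$$

with $\Delta=(m_b^2-H_{11})(m_b^2-H_{22})-|H_{12}|^2$. For ${\bf d}=(1,d_2,d_3)$, the first row of $(H-m_d^2){\bf d}=0$ and the condition ${\bf b}^\dagger{\bf d}=0$ give

$$d_2=-\frac{H_{11}-m_d^2-H_{13}b_1^*}{H_{12}-H_{13}b_2^*},\qquad d_3=-b_1^*-b_2^*d_2 . \tag{12}$$

The up quark matrix takes the real Fritzsch form [2] when its first row and first column are rephased. The eigenvalues of that form are $\ell=m_u,-m_c,m_t$, and its characteristic polynomial gives

$$m_u-m_c+m_t=1,\qquad r^2=m_um_cm_t,\qquad q^2=(m_t-m_c)(m_t+m_u)(m_c-m_u). \tag{13}$$

The corresponding left-handed eigenvectors are

$${\bf u},\ {\bf c},\ {\bf t}\ \propto\ \Big(\frac{r}{\ell}e^{-i\psi},\ 1,\ \frac{q}{\ell-1}\Big). \tag{14}$$

The Cabibbo-Kobayashi-Maskawa (CKM) elements are $V_{ub}={\bf u}^\dagger{\bf b}/(|{\bf u}||{\bf b}|)$, and so on. Unitarity gives $|V_{us}|$, and the angles of the triangle are

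$$\gamma=\arg\Big(-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\Big),\qquad \beta_{\rm CKM}=\arg\Big(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\Big). \tag{15}$$

Eqs. (9)–(15) are exact, and we use them in the numerical analysis.

Their leading terms show how the model works. Up to a negligible term, $S/(m_bD)=m_s/m_d+m_d/m_s$. The second term of $S$ contributes about 2 to this quotient, and $m_b\simeq|1+2x|$. Comparing with the leptons, we find

$$\frac{m_\mu/m_e-2}{m_s/m_d-2}\simeq9\,\frac{|1+\omega^2x|\,|1+2x|}{|1-3\omega^2x|\,|1-6x|}. \tag{16}$$

Experiment gives $11.65\pm0.14$ for the left-hand side. Its excess over the Georgi-Jarlskog value 9 measures ${\rm Re}\,x$. The dependence of $m_d/m_e$ on the phase of $\delta_D$ was already used in [5], but there that phase was independent of the ones governing the CKM matrix. Here we have $V_{ud}\simeq e^{i\psi}$ and, for $a,q,r>0$,

$$\begin{aligned}
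V_{cd}&\simeq-\sqrt{\frac{m_d}{m_s}}\,e^{-i\psi}-\sqrt{\frac{m_u}{m_c}}\,e^{i\psi},\\
V_{cb}&\simeq\sqrt2\,\frac{m_s}{m_b}e^{-i\psi}-\sqrt{\frac{m_c}{m_t}}\equiv-|V_{cb}|e^{i\chi},\\
V_{ub}&\simeq\kappa\frac{\sqrt{m_dm_s}}{m_b}e^{i\psi}+\sqrt{\frac{m_u}{m_c}}\,V_{cb},
\end{aligned}\tag{17}$$

so that

$$\gamma\simeq2\psi-\sin^{-1}\Big(\sqrt{\frac{m_u}{m_c}}\frac{\sin2\psi}{|V_{us}|}\Big)+\sin^{-1}\Big(\kappa\frac{\sqrt{m_dm_s}}{m_b}\frac{\sin(\psi-\chi)}{|V_{ub}|}\Big). \tag{18}$$

The **45** enters the numerator of the up quark rotation and the denominator of the down quark rotation. The two contributions to the Cabibbo angle therefore differ in phase by $2\psi$. They are known to be nearly in quadrature, so $\psi$ must be near $45^\circ$. The test of the model is that this same value must account for (16), for the cancellation in $V_{cb}$, and for $\gamma$.

Several discrete choices are settled by gross features of the data:

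- The sign of $a$ is a convention, and we take $a>0$.
- We need $\cos\psi>0$ (with $\delta_D>0$), since the right-hand side of (16) is otherwise less than 9.
- We need $q>0$, since $|V_{cb}|$ is otherwise about 0.07.
- Of the two roots $\omega\simeq\pm1.8$ of (16), the negative one makes $|V_{ub}|$ about three times too large.
- For $r<0$ the two terms of $V_{ub}$ nearly cancel, so we take $r>0$.
- The sign of $\psi$ is that of CP violation, which we take from experiment.

For the numerical analysis the data must be brought to the GUT scale, $M_G=2\times10^{16}$ GeV. From the running parameters of [8] we have, at $M_Z$,

$$\begin{gathered}\frac{m_e}{m_\mu}=4.74689\times10^{-3},\qquad \frac{m_\mu}{m_\tau}=0.05887,\qquad \frac{m_u}{m_c}=(1.98\pm0.05)\times10^{-3},\\ \frac{m_c}{m_t}=3.68\times10^{-3},\qquad \frac{m_s}{m_d}=19.91\pm0.21,\qquad \frac{m_s}{m_b}=0.01877\pm0.00027,\end{gathered}\tag{19}$$

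and $|V_{us}|=0.2251\pm0.0008$.

We assume the minimal supersymmetric model above $M_S=3$ TeV. Following [8], we include real threshold factors at $M_S$: $1+\eta_q$ for $d$ and $s$, and $1+\eta_b$ for $b$. We neglect lepton thresholds and neutrino Yukawa couplings. The ratios of first to second generation masses, $|V_{us}|$, $|V_{ub}/V_{cb}|$ and the angles (15) are practically unaffected by running and thresholds. The other quantities are multiplied, between $M_Z$ and $M_G$, by [8,17]

$$\begin{aligned}
m_c/m_t&:\ e^{-I_0-3I_t-I_b},&\qquad m_s/m_b&:\ \frac{1+\eta_b}{1+\eta_q}\,e^{I_0-I_t-3I_b},\\
m_\mu/m_\tau&:\ e^{-3I_\tau},& |V_{cb}|&:\ \frac{1+\eta_b}{1+\eta_q}\,e^{I_0-I_t-I_b}.
\end{aligned}\tag{20}$$

Here $I_f=\int_{M_S}^{M_G}y_f^2\,d\ln\mu/16\pi^2$, and $I_0=\frac32\int_{M_Z}^{M_S}y_t^2\,d\ln\mu/16\pi^2\simeq0.026$.

Table 1 gives one-loop estimates of the integrals. As a check, at $\tan\beta=10$ without thresholds ($I_b\simeq0.0014$) they give $m_s/m_b=0.0178$ at $M_G$. The two-loop ratios $m_\tau/m_b=1.313$ and $m_\mu/m_s=4.33$ of [8] imply the same value.

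The threshold factors cancel in $R=|V_{cb}|\,m_b/m_s$. We therefore calculate $R$ at the GUT scale and obtain the low energy prediction as

$$|V_{cb}|=R\,e^{-2I_b}\,(m_s/m_b)_{M_Z}. \tag{21}$$

Let us work out one point in full: $\tan\beta=10$, $\psi=45^\circ$, $\kappa=-0.5$. The lepton masses require $S/T^2=3.41057\times10^{-3}$ and $D/T^{3/2}=1.62170\times10^{-5}$. These are satisfied by

$$x=0.0120415\,(1+i),\qquad a=3.9023\times10^{-3}. \tag{22}$$

For the down quarks we then have $T=1.05081$, $S=3.2254\times10^{-4}$ and $D=1.5914\times10^{-5}$, or $(m_d,m_s,m_b)=(8.873\times10^{-4},\,0.017500,\,1.02494)$. The up quark masses give $q=0.053390$ and $r=1.2691\times10^{-4}$. In the original basis,

$$\delta_D=0.0766,\quad \epsilon_D=0.0020,\quad \epsilon_D'=-0.0091,\quad \delta_U=0.118,\quad \epsilon_U=0.00023,$$

so the symmetry breaking is indeed hierarchical. The eigenvectors are

$$\begin{aligned}
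{\bf d}&=(1,\ -0.16383+0.15384i,\ 0.007183),\\
{\bf b}&=(-0.0018384+0.0000185i,\ 0.017389-0.016224i,\ 1),\\
{\bf u}&=(e^{-i\psi},\ 0.044434,\ -0.0023724),\\
{\bf c}&=(-0.044560\,e^{-i\psi},\ 1,\ -0.053239),
\end{aligned}\tag{23}$$

and their products are

$$\begin{aligned}
{\bf u}^\dagger{\bf d}&=0.69981+0.71394i,&\qquad {\bf u}^\dagger{\bf b}&=-0.0029128-0.0020078i,\\
{\bf c}^\dagger{\bf d}&=-0.19572+0.12234i,& {\bf c}^\dagger{\bf b}&=-0.035791-0.016167i .
\end{aligned}\tag{24}$$

Thus $\gamma=45.57^\circ-34.58^\circ+32.01^\circ+24.31^\circ=67.31^\circ$. This is row 1 of Table 2, and the other rows are obtained in the same way.

Write $\psi=(45+p)^\circ$ and $\kappa=-0.5+0.1k$. Rows 1–3 give

$$\begin{aligned}
m_s/m_d&=19.723+0.086p+0.315k,\\
|V_{us}|&=0.22476-0.00189p-0.00157k,\\
|V_{ub}/V_{cb}|&=0.09021-0.00043p-0.00975k,\\
R&=2.294+0.013p+0.003k,\\
\beta_{\rm CKM}&=(23.03+0.10p-2.45k)^\circ,\\
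\gamma&=(67.31+1.54p+1.45k)^\circ .
\end{aligned}\tag{25}$$

The measured $m_s/m_d$ and $|V_{us}|$ fix $p=-0.87$ and $k=0.83$. Row 4 is an exact evaluation close to this solution. There the linear formulae are correct to $0.05^\circ$ in the angles and $10^{-4}$ in $|V_{ub}/V_{cb}|$. For $\tan\beta=30$ we apply the same slopes to row 7.

No parameter is now left. The predictions are listed in columns A of Table 3, and for the CP violation phase they read

$$\gamma=67.2^\circ\pm0.7^\circ\quad(\tan\beta=10),\qquad \gamma=66.2^\circ\pm0.7^\circ\quad(\tan\beta=30). \tag{26}$$

The error consists of $0.63^\circ$ from $|V_{us}|$, about $0.2^\circ$ from $m_s/m_d$, $0.12^\circ$ from $m_c/m_t$ (row 5) and less than $0.1^\circ$ from $m_u/m_c$ (row 6). It is small because $\kappa$ almost drops out once the Cabibbo angle is fixed. Indeed, eliminating $p$ from (25) gives

$$\gamma=67.0^\circ+0.2^\circ k-0.8^\circ\,\frac{|V_{us}|-0.2251}{0.001}. \tag{27}$$

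Both values in (26) agree with the average of direct measurements. They lie $1.3\sigma$ and $0.7\sigma$ above the global fit, and $1.7\sigma$ and $1.2\sigma$ above the LHCb value. The predicted $|V_{cb}|$ and $|V_{ub}/V_{cb}|$ are within $1\sigma$ of experiment for both choices of $\tan\beta$.

The prediction for $|V_{ub}|$ inherits a 10% error from $m_s/m_d$. We may exchange the roles of the two quantities, as is done in columns B. The model then predicts $m_s/m_d=19.76\pm0.07$ or $19.86\pm0.07$, and gives $\beta_{\rm CKM}$ to $0.6^\circ$. Both agree with experiment, and $\gamma$ is practically unchanged.

In all cases $\psi$ is compatible with $\pi/4$. If a symmetry enforced that value, only seven parameters would remain. Row 1 is such a point, and it lies within about $1.6\sigma$ of each experimental entry in Table 3.

We turn to the two threshold corrections. At the GUT scale our matrices replace (1) by

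$$m_d\simeq3.4\,m_e,\qquad m_s\simeq m_\mu/3.13,\qquad m_b\simeq1.1\,m_\tau . \tag{28}$$

Without thresholds $m_\mu/m_s=4.33\pm0.06$, almost independently of $\tan\beta$ [8], so we need $1+\eta_q=0.72$. Eq. (20) then gives $1+\eta_b=0.70$ for $\tan\beta=10$ and $0.73$ for $\tan\beta=30$. These values were used for $y_b$ in Table 1.

Corrections of this size are needed by any model close to (1) [11], including that of [5]. For a common squark and gluino mass $\tilde m$ and a higgsino mass $\mu_H$, the gluino loop gives the flavour independent value $\eta\simeq(\alpha_s/3\pi)(\mu_H/\tilde m)\tan\beta$ [18]. At $\tan\beta=30$ this loop alone accounts for both factors, with $\mu_H\simeq-1.1\tilde m$. At $\tan\beta=10$ one needs $\mu_H\simeq-3.3\tilde m$ and a small additional contribution to $\eta_b$.

In summary, the S$_3$ approach to SU(5) mass matrices describes the present data with 8 parameters and one phase, in place of 10 parameters and four phases. Of the 13 charged fermion observables, two fix the threshold corrections, eight fix the matrices, and three are predicted. Compared with [5], $|V_{cb}|$ has changed from an input to a prediction, and the range $76^\circ$–$114^\circ$ for $\gamma$ is replaced by (26). A measurement that established $\gamma$ below about $64^\circ$ or above about $69^\circ$ would exclude both cases considered here.

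Like other phenomenological matrices, (5) and (6) were chosen with the data in view. The symmetry allows further terms, which we have set to zero, and we have not constructed the potential that breaks CP. The errors quoted are those of the input at fixed $\tan\beta$ and $M_S$. The Majorana neutrino coupling is independent of (2), so the model makes no prediction for neutrino mixing without a further assumption.

**References**

[1] H. Georgi and C. Jarlskog, Phys. Lett. B 86, 297 (1979).

[2] H. Fritzsch, Phys. Lett. B 73, 317 (1978); Nucl. Phys. B 155, 189 (1979).

[3] H. Harari, H. Haut and J. Weyers, Phys. Lett. B 78, 459 (1978); Y. Koide, Phys. Rev. D 39, 1391 (1989).

[4] M. Fukugita, M. Tanimoto and T. Yanagida, hep-ph/9809554.

[5] M. Fukugita, M. Tanimoto and T. Yanagida, hep-ph/9903484.

[6] F. Takahashi et al. (Particle Data Group), Int. J. Mod. Phys. A 41, 2630011 (2026), as quoted in [16].

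[7] LHCb Collaboration, R. Aaij et al., arXiv:2611.26449.

[8] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312. We use their 2024 PDG data set; their CKM input is the 2023 UTfit result.

[9] S. Dimopoulos, L. J. Hall and S. Raby, Phys. Rev. Lett. 68, 1984 (1992); L. J. Hall and A. Rašin, Phys. Lett. B 315, 164 (1993).

[10] R. G. Roberts, A. Romanino, G. G. Ross and L. Velasco-Sevilla, Nucl. Phys. B 615, 358 (2001).

[11] G. G. Ross and M. Serna, arXiv:0704.1248.

[12] I. de Medeiros Varzielas, G. G. Ross and J. Talbert, arXiv:1710.01741.

[13] I. Masina and C. A. Savoy, Nucl. Phys. B 755, 1 (2006); S. Antusch, S. F. King, M. Malinský and M. Spinrath, Phys. Rev. D 81, 033008 (2010).

[14] Y. Mimura, arXiv:1805.07773.

[15] P. F. Harrison and W. G. Scott, arXiv:2501.18508.

[16] N. Arkani-Hamed, C. Figueiredo, L. J. Hall and C. A. Manzari, arXiv:2607.27315.

[17] M. Olechowski and S. Pokorski, Phys. Lett. B 257, 388 (1991).

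[18] L. J. Hall, R. Rattazzi and U. Sarid, Phys. Rev. D 50, 7048 (1994).

**Table 1.** One-loop estimates of the running. The squared couplings are given at $M_S$, $\sqrt{M_SM_G}$ and $M_G$, for $(g_1,g_2,g_3)\simeq(0.471,0.634,1.00)$ at $M_S$. The integrals follow by Simpson's rule. The last two rows are the GUT scale inputs.

| | $\tan\beta=10$ | $\tan\beta=30$ |
|---|---|---|
| $y_t^2$ | 0.650, 0.396, 0.237 | 0.644, 0.408, 0.253 |
| $y_b^2$ | 0.034, 0.0135, 0.0063 | 0.284, 0.139, 0.073 |
| $y_\tau^2$ | 0.0103, 0.0076, 0.0052 | 0.092, 0.079, 0.061 |
| $I_t,\ I_b,\ I_\tau$ | 0.077, 0.003, 0.0014 | 0.079, 0.028, 0.015 |
| $m_\mu/m_\tau$ | 0.0586 | 0.0563 |
| $10^3\,m_c/m_t$ | $2.84\pm0.07$ | $2.75\pm0.07$ |

**Table 2.** Eqs. (9)–(15) evaluated at the GUT scale. Rows 1–6 are for $\tan\beta=10$ and row 7 for $\tan\beta=30$. Row 5 has $m_c/m_t=2.91\times10^{-3}$, and row 6 has $m_u/m_c=2.03\times10^{-3}$. Angles are in degrees.

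| | $\psi$ | $\kappa$ | $10^2\lvert x\rvert$ | $10^3a$ | $m_s/m_d$ | $10^2m_s/m_b$ | $\lvert V_{us}\rvert$ | $\lvert V_{ub}/V_{cb}\rvert$ | $R$ | $\beta_{\rm CKM}$ | $\gamma$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 45 | −0.5 | 1.7029 | 3.9023 | 19.723 | 1.707 | 0.22476 | 0.09021 | 2.294 | 23.03 | 67.31 |
| 2 | 44 | −0.5 | 1.6986 | 3.9000 | 19.637 | 1.702 | 0.22665 | 0.09064 | 2.281 | 22.93 | 65.77 |
| 3 | 45 | −0.4 | 1.7029 | 3.8772 | 20.039 | 1.706 | 0.22319 | 0.08046 | 2.297 | 20.58 | 68.76 |
| 4 | 44 | −0.4 | 1.6986 | 3.8742 | 19.958 | 1.701 | 0.22504 | 0.08080 | 2.284 | 20.47 | 67.18 |
| 5 | 45 | −0.5 | 1.7029 | 3.9023 | 19.723 | 1.707 | 0.22476 | 0.08947 | 2.329 | 22.84 | 67.19 |
| 6 | 45 | −0.5 | 1.7029 | 3.9023 | 19.723 | 1.707 | 0.22488 | 0.09076 | 2.294 | 23.17 | 67.25 |
| 7 | 44 | −0.5 | 1.6389 | 3.7504 | 19.801 | 1.645 | 0.22576 | 0.08934 | 2.336 | 22.68 | 65.61 |

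**Table 3.** Predictions at low energy. The up quark and charged lepton masses and $|V_{us}|$ are input throughout. Experimental values are from [8], except $\beta_{\rm CKM}$ [6]. Angles are in degrees.

| | exp. | A, $\tan\beta=10$ | A, $\tan\beta=30$ | B, $\tan\beta=10$ | B, $\tan\beta=30$ |
|---|---|---|---|---|---|
| $\psi$ | | 44.1(9) | 44.1(9) | 44.6(5) | 44.3(5) |
| $\kappa$ | | −0.42(9) | −0.47(9) | −0.48(2) | −0.49(2) |
| $m_s/m_d$ | 19.91(21) | input | input | 19.76(7) | 19.86(7) |
| $\lvert V_{cb}\rvert$ | 0.0419(4) | 0.0426(9) | 0.0415(9) | 0.0427(9) | 0.0415(9) |
| $\lvert V_{ub}/V_{cb}\rvert$ | 0.0882(21) | 0.082(8) | 0.086(8) | input | input |
| $\beta_{\rm CKM}$ | 22.6(5) | 20.9(2.2) | 21.9(2.2) | 22.5(6) | 22.4(6) |
| $\gamma$ | 65.2(1.3) | 67.2(7) | 66.2(7) | 67.1(7) | 66.2(7) |
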